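# Every fullerene splits into two caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every fullerene contains a cycle which cuts it into two nanotube caps. This answers a question of Goedgebeur and McKay. The cycle can be chosen to be a shortest cycle with six pentagons on each side, and its length is less than $3.81\sqrt n$, where $n$ is the number of vertices.

We also count the caps. For coprime $l,m$ and $N=l^2+lm+m^2$ not divisible by 3, there are exactly $(N-1)(N-7)(N-13)(N-19)/155520$ caps with parameters $(l,m)$. For $N\ge61$, the number of these with isolated pentagons is obtained by replacing $N$ with $N-60$. Similar formulas, weighted by symmetry, hold for all parameters. Finally we show that a patch containing all twelve pentagons determines the fullerene.

## 1 Introduction

A *fullerene* is a cubic plane graph whose faces have size 5 or 6. Exactly twelve faces are pentagons, and the fullerene is *IPR* if no two of them are adjacent. Its dual is a triangulation with twelve vertices of degree 5 and all others of degree 6.

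A cycle cuts a fullerene into two *patches*. The *boundary sequence* of a patch lists the degrees, within the patch, of the vertices of this cycle. A *cap* with parameters $(l,m)$ is a patch with six pentagons and boundary sequence $(23)^l(32)^m$. If one side of a cycle is a cap, then so is the other. Caps are the pieces which close the ends of carbon nanotubes.

Brinkmann and Dress [3] generated fullerenes by cutting them along zigzag paths, in general into three patches. Later generators use expansion operations [5, 11]. In their recursive generation of IPR fullerenes, Goedgebeur and McKay [11] met caps among the irreducible cases and posed two questions. The first is whether every fullerene can be split into two caps, which they confirmed by computer up to 200 vertices. The second is whether a cluster containing all twelve pentagons determines the fullerene.

Thurston [19] described fullerenes as vectors in a Hermitian lattice. Engel and Smillie [8, 9] used this to count oriented fullerenes exactly. Kat [16] obtained the count up to reflection, and also reports formulas for IPR fullerenes. Caps have been counted by computer for small parameters [4, 6], and Reich, Li and Robertson [18] fitted a growth exponent of 7.8 in the diameter of the tube.

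In this article we answer both questions affirmatively and give closed formulas for the number of caps. The splitting theorem rests on an exchange argument. If a shortest curve with six pentagons on each side were pressed against pentagons on both sides, then exchanging two of them would shorten it. It is essential that all twelve pentagons carry the same curvature, since a general convex polyhedron has no simple closed geodesic [10].

In Section 2 we study this shortest curve, and in Section 3 we turn it into the boundary of a cap. These two sections use no computer results. In Section 4 we count caps and treat the second question. Section 5 compares the formulas with known data.

## 2 Belts

### 2.1 Definitions and preliminaries

Fix a fullerene $F$ with $n$ vertices. Making every triangle of its dual equilateral with side 1 gives a surface $\Sigma$. It is flat except at the set $V$ of the twelve vertices of degree 5, where the total angle is $300^\circ$.

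Let $\zeta=e^{i\pi/3}$ and $\mathcal E=\mathbb Z[\zeta]$. A simply connected part of $\Sigma\setminus V$ can be unrolled into $\mathbb C$ with its vertices going to $\mathcal E$. Two unrollings differ by a translation and a rotation through a multiple of $60^\circ$. Thus the six *lattice directions*, and the six *sectors* between them, are well defined.

The *hexagonal norm* is given by $\|l+m\zeta\|=l+m$ for real $l,m\ge0$, extended by rotation through multiples of $60^\circ$. It satisfies $|x|\le\|x\|\le\frac2{\sqrt3}|x|$. Moreover, $\|x+y\|<\|x\|+\|y\|$ unless $x$ and $y$ lie in a common closed sector. We write $|\gamma|$ and $\|\gamma\|$ for the two lengths of a curve $\gamma$.

A *belt* is a simple closed polygonal curve in $\Sigma\setminus V$ with six points of $V$ on each side. By the Gauss–Bonnet formula its signed turning angles sum to zero. Let $L$ be the infimum of $\|\gamma\|$ over all belts.

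**Observation 1.** *A cycle of $F$ with six pentagons on each side has length at least $2L$.*

Indeed, joining the midpoints of the dual edges which the cycle crosses gives a belt of half its length.

Pulling a belt $\gamma$ tight, with the points of $V$ as obstacles, gives a *taut form* $\gamma^*$. We use the following standard facts about shortest curves in a homotopy class (see [14]).

* The curve $\gamma^*$ is a limit of belts isotopic to $\gamma$, and it is straight away from $V$. At each visit to a point $p\in V$, these belts go round $p$ through an angle which tends to a value between $180^\circ$ and $300^\circ$.
* No curve homotopic to $\gamma$ in $\Sigma\setminus V$ is shorter than $\gamma^*$ in either norm. The reason is that tightening only replaces short arcs by chords.
* A straight closed curve in $\Sigma\setminus V$ which is homotopic to a belt is simple.

### 2.2 A shortest belt

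**Lemma 2.** *There is a simple closed curve $\tau$ with $\|\tau\|=L$ which passes through at least one point of $V$ and has the following properties. On one side, called the inside, its angle is $180^\circ$ everywhere. Exactly six points of $V$ lie strictly inside.*

*Proof.* A taut form is a chain of lattice vectors, or a straight closed curve which unrolls to a lattice vector. Its two lengths therefore lie in discrete sets. Choose a belt $\gamma$ for which $(\|\gamma^*\|,|\gamma^*|)$ is lexicographically least. Then $\|\gamma^*\|=L$.

Suppose that a strand of the belt goes round $p\in V$ through an angle $\alpha\ge180^\circ$, and that we move $p$ across this strand. The strand then passes $p$ on the other side, through the angle $300^\circ-\alpha\le120^\circ$, so its corner can be cut. Cutting the corner strictly decreases the Euclidean length and does not increase the hexagonal length. This has two consequences.

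First, $\gamma^*$ visits no point $p$ twice. Two angles of at least $180^\circ$ at $p$ overlap, so some short ray from $p$ would cross two strands. Moving $p$ across the first two strands on this ray leaves $p$ on its original side. The result would be a belt contradicting the choice of $\gamma$.

Second, $\gamma^*$ does not visit points belonging to both sides of $\gamma$. Otherwise we could move one point from each side across the belt. This keeps six points on each side and gives the same contradiction.

Hence $\gamma^*$ turns only in one direction. Its total turning is zero, so it does not turn at all. A nearby parallel curve is then a straight belt of the same length.

Move this belt parallel to itself until it first meets $V$, and call the resulting curve $\tau$. It is again a taut form of $\gamma$, so it visits no point of $V$ twice. If it touched itself elsewhere, two strands would run together up to a point of $V$, which would be visited twice. Thus $\tau$ is simple, and the side from which it came is the required inside. ∎

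**Lemma 3.** $L^2\le 2\pi n/\sqrt3$.

*Proof.* By Alexandrov's theorem [1], $\Sigma$ is the surface of a convex polyhedron with vertex set $V$, possibly a doubly covered polygon. Let $D$ be its diameter in space. Choose a direction close to that of a diameter in which the vertices have distinct heights, and let $D'$ be the total height.

A horizontal plane between the sixth and seventh vertices cuts out a belt of some length $p\le\pi D$. Each of the two parts of the polyhedron contains a pyramid over this section. So the area $\sqrt3\,n/4$ of $\Sigma$ is at least $pD'/2$, which gives $p^2\le \frac{\sqrt3}{2}\pi nD/D'$. Now let $D'$ tend to $D$ and use $L\le 2p/\sqrt3$. ∎

## 3 Splitting a fullerene

The curve $\tau$ usually does not follow a lattice direction. We first deform it into one which does and which encloses five pentagons. Then we add a sixth pentagon.

### 3.1 A patch with five pentagons

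**Lemma 4.** *One of the following holds.*

*(a) $F$ has a cycle bounding a cap with boundary sequence $(23)^L$.*

*(b) There is a triangulated disc $\Omega$ with $L$ boundary edges, mapped triangle by triangle to $\Sigma$, whose interior is embedded and contains exactly five points of $V$. Its angle is $120^\circ$ at one boundary vertex $z$ and $180^\circ$ at all others. Some boundary vertex other than $z$ is mapped to $V$.*

*Proof.* Take $\tau$ from Lemma 2 and a point $q\in V$ on it. Unroll $\tau$ as the segment from $0$ to $c=l+m\zeta$, with both ends representing $q$ and with the inside on the right. We may assume $l>0$ and $m\ge0$, so that $l+m=L$.

If $m=0$, then the middle line of the first row of triangles inside $\tau$ is a straight belt. It crosses $2L$ distinct edges, and the corresponding cycle of $F$ gives (a).

Assume $m>0$. For $0<s\le1$ put $z_s=(1-s)c/2+sl$. Let $\Delta_s$ be the triangle with vertices $0,z_s,c$, and let $\sigma_s$ be the path from $0$ through $z_s$ to $c$. For $s<1$, the first and second sides of $\sigma_s$ have directions $b$ and $a$ with
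$$0^\circ<b<a<60^\circ .$$
Hence $\|\sigma_s\|=L$. Put $\varphi=a-b$.

Call $s$ *good* if $\Delta_s$ rolls onto the inside of $\tau$ injectively, apart from the identification of $0$ with $c$, and covers none of the six inner points of $V$. Small values of $s$ are good. We claim that every $s<1$ is good.

Otherwise there is a least bad value $s<1$. The triangle $\Delta_s$ still maps to $\Sigma$, and the map is injective away from $\sigma_s$. So either $\sigma_s$ meets an inner point of $V$, or it meets itself.

*Case 1: $\sigma_s$ meets an inner point $p\in V$.* For $s'$ slightly less than $s$, the curve $\sigma_{s'}$ is simple. Its outer angle at $q$ is close to $120^\circ+\varphi$. When we unroll the outer side, the curve arrives at $q$ in a direction close to $a$ and leaves in a direction close to $b+60^\circ$. These directions lie in the interiors of different sectors.

Cutting the corner at $q$ on the outer side therefore saves an amount of hexagonal length which stays bounded away from zero as $s'\to s$. It also moves $q$ to the inside. A detour whose length tends to zero then moves $p$ to the outside. We obtain a belt of hexagonal length less than $L$, which is impossible.

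*Case 2: $\sigma_s$ meets itself, but meets no inner point of $V$.* The triangle occupies an angle of $180^\circ$ at each interior point of a side of $\sigma_s$, and an angle of $180^\circ-\varphi$ at $z_s$. Such angles cannot overlap. The angle left free at $q$ is $180^\circ-\varphi$, so no interior point of a side is mapped to $q$.

We first show that two pieces of $\sigma_s$ cannot run along each other. The two sides are nowhere parallel, because $\varphi$ is not a multiple of $60^\circ$. If one side ran along itself, it would do so in the opposite direction, since otherwise the triangle would overlap itself. Following the two pieces towards each other along that side, we would reach a point where a straight line reverses its direction. This is impossible.

It follows that two interior points of sides cannot touch. Also $z_s$ cannot be mapped to $q$, because it would fill the free angle exactly and two pieces would run together.

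The remaining possibility is that $z_s$ touches the interior of a side $S$. This leaves two gaps whose angles sum to $\varphi<60^\circ$. One of the gaps lies between $S$ and the end of $S$ at $z_s$. Its angle is a multiple of $60^\circ$, and hence is zero. So again two pieces run along each other, a contradiction.

This proves the claim. Let $\Omega$ be the disc obtained by attaching $\Delta_1$ to the outside of $\tau$. Its interior is embedded and contains the five points of $V$, other than $q$, which lie on or outside $\tau$. Its boundary consists of $l+m$ edges. The angle at $z=z_1$ is $120^\circ$. The angle at $q$ is the outer angle $120^\circ$ of $\tau$ plus the two base angles of $\Delta_1$, which is $180^\circ$ in total. This gives (b). ∎

**Lemma 5.** *In case (b), $F$ contains a patch $P$ with five pentagons whose boundary cycle is*
$$x_0\,y_1\,x_1\cdots y_t\,x_t,\qquad t=L-1,$$
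*where the $x_i$ have degree 2 and the $y_i$ have degree 3 in $P$. If $f_i$ denotes the face outside $P$ along $x_{i-1}y_ix_i$, then at least one of $f_1,\dots,f_t$ is a pentagon.*

*Proof.* We show that no interior edge of $\Omega$ joins two boundary vertices. Such an edge $AB$ would cut $\Omega$ into two parts. In one of them the angles at $A$ and $B$ sum to at most $180^\circ$. Choose the edge and this part so that the part has as few triangles as possible.

We may assume that the angle at $A$ is $60^\circ$. Then the triangle $ABA'$ of this part has $AA'$ on the boundary of $\Omega$. If the angle at $B$ is also $60^\circ$, then $\Omega$ has an angle of $60^\circ$ at $A'$, which is false. Otherwise $A'B$ is an interior edge which cuts off a smaller part, with angle $60^\circ$ at $B$ and at most $120^\circ$ at $A'$. This contradicts minimality.

There is one interior edge at $z$, and there are two at every other boundary vertex. We have just seen that these $2L-1$ edges are distinct. Their duals form a closed trail in the cubic graph $F$, and hence a cycle. This cycle bounds the required patch, and $f_1,\dots,f_t$ correspond to the boundary vertices of $\Omega$ other than $z$. ∎

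### 3.2 The sixth pentagon

An *outer chord* of a patch is an edge outside the patch with both ends on its boundary.

**Lemma 6.** *No outer chord joins the ends of a boundary path whose degrees alternate $2,3,2,\dots,3,2$.*

*Proof.* Let $a_0a_1\cdots a_r$ be a shortest counterexample. The face along the chord, on the side of this path, contains the walk $a_2a_1a_0a_ra_{r-1}a_{r-2}$. If $r=2$, the face is a triangle. If $r=4$, it meets $a_2$ twice. So $r\ge6$, the face is a hexagon, and $a_2a_{r-2}$ is an outer chord giving a shorter counterexample. ∎

**Lemma 7.** *Let $P$ be as in Lemma 5, and let $f_j$ be the first pentagon among $f_1,\dots,f_t$. Then $P\cup f_1\cup\dots\cup f_j$ is a cap with boundary length $2L$.*

*Proof.* Let $x_i'$ be the neighbour of $x_i$ along the edge which leaves $P$. For $i<j$, let $w_i$ be the sixth vertex of the hexagon $f_i$, between $x_{i-1}'$ and $x_i'$. We add the faces one at a time and check that each meets the previous patch in a single path. Note that a vertex on a cycle has two of its three edges on that cycle.

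By Lemma 6, $P$ has no outer chord. So $x_0'$ and $x_1'$ are not on its boundary, and hence neither is $w_1$ if it exists. Thus $f_1$ can be added.

Suppose that the hexagons $f_1,\dots,f_i$ have been added. The boundary cycle is now
$$x_0\,x_0'\,w_1\,x_1'\cdots w_i\,x_i'\,x_i\,y_{i+1}\,x_{i+1}\cdots x_t .$$
The only boundary edges with both ends of degree 2 are $x_0'w_1$ and $w_ix_i'$. The face $f_{i+1}$ contains the boundary path $x_i'x_iy_{i+1}x_{i+1}$, and its two edges leaving this path are not on the boundary.

If $f_{i+1}$ is a pentagon, it therefore has no further contact with the boundary. If it is a hexagon with a further contact, then that contact is its one remaining edge, and the two edges leaving the path are outer chords. The contact edge then has both ends of degree 2, so it is $x_0'w_1$.

Outer chords do not cross, so one of the two chords joins $x_{i+1}$ to $x_0'$. But the degrees along $x_{i+1}\cdots x_tx_0x_0'$ alternate, which contradicts Lemma 6. Thus $f_{i+1}$ can be added.

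After $f_j$ has been added, the boundary has length $2t+2=2L$. Its degrees alternate, except for one pair $22$ beginning at $x_0'$ and one pair $33$ beginning at $x_j$. The patch has six pentagons, so it is a cap. ∎

Together with Observation 1 and Lemma 3, Lemmas 4, 5 and 7 give our first main result.

**Theorem 8.** *Every fullerene can be split into two caps. The splitting cycle can be chosen to be a shortest cycle with six pentagons on each side. If the fullerene has $n$ vertices, then the parameters of these caps satisfy*
$$l+m\le\left(2\pi n/\sqrt3\right)^{1/2}<1.905\sqrt n .$$

## 4 Counting caps

### 4.1 Definitions and preliminaries

Attaching infinitely many rings of hexagons to a cap gives a *half-tube*. We regard two caps as the same if their half-tubes are isomorphic by an orientation-preserving map. The mirror image of an $(l,m)$ cap is an $(m,l)$ cap. For given parameters there are finitely many caps [6].

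Put $c=l+m\zeta$ and $N=|c|^2=l^2+lm+m^2$. The orientation-preserving automorphisms of a half-tube rotate it about its axis. They form a cyclic group whose order divides $\gcd(l,m)$ and is at most 6.

Let $A(l,m)$ be the number of $(l,m)$ caps, each weighted by the reciprocal of this order. Let $I(l,m)$ be the same sum over IPR caps. If $\gcd(l,m)=1$, all weights are 1.

We use Thurston's description of fullerenes in the following form; see [19, 8, 2, 13]. Let $\theta=\sqrt{-3}$. There is a free $\mathcal E$-module $\Lambda$ of rank 10 with a Hermitian form $h$ of signature $(1,9)$ and values in $\theta^{-1}\mathcal E$. Write $Q(v)=h(v,v)$ and $z_r(v)=\theta h(v,r)$, and let $\Gamma$ be the isometry group of $\Lambda$. A *root* is a lattice vector with $Q=-1$.

**(T1)** The $\Gamma$-orbits of vectors $v\in\Lambda\otimes\mathbb C$ with $Q(v)>0$ correspond homeomorphically to flat spheres with a field of lattice directions and twelve cone points of angle $300^\circ$. Up to five cone points may merge at one place, and merging occurs exactly when $v$ is orthogonal to a root. Oriented fullerenes with $n$ vertices correspond to the orbits of those $v\in\Lambda$ with $Q(v)=n/2$ which are orthogonal to no root. The stabiliser of $v$ is the group of orientation-preserving automorphisms.

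**(T2)** There is a basis $\beta_1,\dots,\beta_{10}$ of $\Lambda$, consisting of roots, with the following property. Unroll any simple path through the twelve cone points along its left side. For a suitable $v$ in the orbit, the first ten vectors between consecutive cone points are the $z_{\beta_j}(v)$, up to fixed units. In particular, a simple straight segment between two cone points has length $|z_r(v)|$ for some root $r$. A belt unrolls to a translation $z_e(v)$ for some primitive $e$ with $Q(e)=0$.

**(T3)** The group $\Gamma$ is transitive on such vectors $e$. We have $\Lambda=(\mathcal Ee+\mathcal Ef)\perp E^-\perp E^-$, with $Q(f)=0$ and $z_e(f)=1$. Here $E$ is the lattice $E_8$ as an $\mathcal E$-module of rank 4, and $E^-$ is $E$ with its form negated. The isometry group $W$ of $E$ has order $155520$. The stabiliser of $e$ is an extension of $W\wr S_2$ by a Heisenberg group. This Heisenberg group acts freely on the vectors $cf+ye+x$ with $c\neq0$. It translates $x$ by arbitrary elements of $c(E\oplus E)$, and its centre translates $y$ by $c\mathbb Z$.

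**(T4)** The roots of $E$, for which $Q=1$, lie on 40 lines. Roots on different lines have $|h|=0$ or $1/\sqrt3$. A set of roots is *connected* if its non-orthogonality graph is connected. A connected set of rank 1, 2, 3 or 4 generates $A_2$, $D_4$, $E_6$ or $E_8$, respectively. There are 160 triples of mutually orthogonal root lines, and each generates a sublattice of index 3 in a copy of $E_6$.

A criterion for pentagon contacts is also reported in Kat's series [16]. We include a proof of the one we need.

**Lemma 9.** *The fullerene of $v$ is IPR if and only if $|z_r(v)|>1$ for every root $r$.*

*Proof.* Let $\delta(v)$ be the least distance between two cone points, taken to be zero if two have merged. In the complex hyperbolic space of positive lines, suitably scaled, the distance from $v$ to the mirror $r^\perp$ is $\operatorname{arsinh}\bigl(|z_r(v)|/\sqrt{3Q(v)}\bigr)$.

Consider the continuous function $\operatorname{arsinh}\bigl(\delta(v)/\sqrt{3Q(v)}\bigr)$. It vanishes on the mirrors. Away from them it is, by (T2), locally a minimum of finitely many distances to mirrors. So it is 1-Lipschitz, and therefore at most the distance to the nearest mirror. It follows that $\delta(v)=\min_r|z_r(v)|$. A fullerene is IPR exactly when $\delta(v)>1$. ∎

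### 4.2 Reduction to a finite count

Let $B_0=\{0\}$ and $B_1=\{b\in\mathcal E:|b|\le1\}$, so that $|B_1|=7$. For $B=B_0$ or $B_1$, let $R(B)$ be the number of $x\in E/cE$ such that
$$z_r(x)\not\equiv b\pmod c\quad\text{for all roots } r\in E\text{ and all }b\in B .$$

**Lemma 10.** $A(l,m)=R(B_0)/155520$ *and* $I(l,m)=R(B_1)/155520$.

*Proof.* Fix $c$. We count in two ways the oriented fullerenes with $n/2\le X$ which can be split into two $(l,m)$ caps. Each is weighted by the reciprocal of its number of orientation-preserving automorphisms. We may ignore all $n$ below a bound depending on $c$.

Such a fullerene consists of two caps joined by a long tube, and this tube is unique. The ways of joining two given half-tubes differ by translations $y\in\mathcal E/c\mathbb Z$. The translation $y$ changes $n/2$ by the signed area of the parallelogram spanned by $c$ and $y$, measured in unit rhombi. With $g=\gcd(l,m)$, this area takes each value in $g\mathbb Z$ exactly $g$ times. So there are $X+O(1)$ ways of joining them, and the weighted total is
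$$\tfrac12A(l,m)^2X+O(1).$$

We now count in $\Lambda$. Suppose that $e,e'$ are independent primitive vectors with $Q(e)=Q(e')=0$. They span a hyperbolic plane with negative definite complement, and $|h(e,e')|\ge1/\sqrt3$. Projecting $v$ onto this plane gives
$$Q(v)\le\tfrac2{\sqrt3}\,|z_e(v)|\,|z_{e'}(v)| .$$

By Theorem 8, every fullerene $v$ splits into two caps along a belt whose vector $e'$ has $|z_{e'}(v)|=O(\sqrt n)$. For large $n$, the inequality forces any $e$ with $z_e(v)=c$ to be a unit multiple of $e'$. So the fullerenes being counted correspond to the vectors
$$v=cf+ye+(x_1,x_2),\qquad x_1,x_2\in E,$$
which are orthogonal to no root, taken modulo the stabiliser of $e$.

Let $r$ be a root with $|z_r(v)|\le1$ and $h(r,e)\neq0$. Put $\lambda=h(v,e)/h(r,e)$, so that $|\lambda|\le|c|$. The vector $v-\lambda r$ is orthogonal to $e$ and hence has $Q\le0$. This gives $Q(v)\le N+2\sqrt{N/3}$. Thus for large $n$ only roots orthogonal to $e$ matter.

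These roots are $r+\lambda e$, where $r$ is a root in one copy of $E$ and $\lambda\in\mathcal E$. As $\lambda$ varies, their values on $v$ fill the class of $\pm z_r(x_i)$ modulo $c$. Hence $v$ is a fullerene exactly when $x_1$ and $x_2$ are both counted by $R(B_0)$.

For each pair $x_1,x_2$ modulo $cE$, there are again $X+O(1)$ choices of $y$ modulo $c\mathbb Z$. By (T3), the weighted total is $R(B_0)^2X/(2|W|^2)+O(1)$. Comparing the two totals gives the first formula. By Lemma 9, the same argument gives the second. ∎

### 4.3 Evaluating the count

We use inclusion–exclusion, as in the theory of characteristic quasi-polynomials [15]. Choose one root on each of the 40 lines. A *condition* is a pair $(r,b)$, where $r$ is a chosen root and $b\in B$. Then
$$R(B)=\sum_T(-1)^{|T|}\,\#\{x\in E/cE: z_r(x)\equiv b \pmod c\text{ for all }(r,b)\in T\},\tag{1}$$
where $T$ runs over all sets of conditions.

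Call $T$ *consistent* if the equations $z_r(w)=b$ have a common solution $w\in E\otimes\mathbb C$. For $B_0$, every set is consistent.

**Lemma 11.** *If $B=B_1$ and $N\ge61$, then inconsistent sets contribute nothing to (1).*

*Proof.* Different connected components of $T$ span orthogonal subspaces. So we may assume that $T$ is connected and inconsistent. Choose from it a connected basis $r_1,\dots,r_k$ of its span, and let $w$ be the solution of these $k$ equations in that span.

We claim that $Q(w)\le19$. Extending to a connected basis of rank 4, with right-hand sides zero for the new roots, can only increase $Q(w)$. So let $k=4$. Then $w\in E$, and $Q(w)$ is an integer.

Write $w=\sum b_iw_i$, where $z_{r_j}(w_i)=\delta_{ij}$. The three roots other than $r_i$ generate $E_6$ or $D_4\perp A_2$, and accordingly $Q(w_i)$ is 1 or 2. The value 2 occurs only when $r_i$ is a cut vertex of the non-orthogonality graph.

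If this graph is not a path, it has at most one cut vertex, so $Q(w)\le(3+\sqrt2)^2<20$. If it is a path, the entries of the inverse Gram matrix have absolute values
$$\begin{pmatrix}3&2\sqrt3&3&\sqrt3\\2\sqrt3&6&3\sqrt3&3\\3&3\sqrt3&6&2\sqrt3\\\sqrt3&3&2\sqrt3&3\end{pmatrix},$$
so $Q(w)\le(30+16\sqrt3)/3<20$. This proves the claim.

Some $(r,b)\in T$ has $z_r(w)\neq b$. By (T4), $r$ is an $\mathcal E$-linear combination of $r_1,\dots,r_k$. If $T$ has a solution modulo $c$, then $c$ divides $z_r(w)-b$. Hence $|c|\le1+\sqrt3\,u$, where $u=|h(w,r)|$.

We may assume $u>1$, so $r$ is none of the $r_i$. Some $r_i$ has $|h(r,r_i)|=1/\sqrt3$. Let $w'$ be the projection of $w$ onto $r^\perp$. Then
$$1/\sqrt3\ge|h(w,r_i)|\ge u/\sqrt3-\sqrt{2Q(w')/3}.$$
Therefore $19\ge Q(w)=u^2+Q(w')\ge u^2+(u-1)^2/2$. This gives $u<3.87$, and so $N<60$. ∎

We write $[\,\cdot\,]$ for 1 if the statement in brackets holds and 0 otherwise.

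**Lemma 12.** *For $B=B_0$ and all $c\neq0$, and for $B=B_1$ and $N\ge61$,*
$$R(B)=P(N)+\alpha\,[2\mid N]+(\beta N+\gamma)\,[3\mid N].$$
*Here $P(N)=N^4-40|B|N^3+\cdots$ is a polynomial, and $P,\alpha,\beta,\gamma$ depend only on $B$. Moreover, $\beta=-320$ for $B_0$ and $\beta=2560$ for $B_1$.*

*Proof.* Let $T$ be consistent. Let $M$ be the lattice generated by its roots, let $k$ be its rank, and put $\overline M=E\cap\mathbb CM$.

The conditions define a functional $M\to\mathcal E$. Since $E_8$ is unimodular, the number of solutions of $T$ is $N^{4-k}$ times the number of extensions of this functional, modulo $c$, to $\overline M$.

The nonzero classes in the discriminant groups of $A_2$, $D_4$ and $E_6$ have $Q\equiv\frac13$, $\frac12$ and $\frac23$ modulo 1. As $Q$ is integral on $\overline M$, we have $\overline M=M$ except in the following cases:

* $M=D_4^2$, of rank 4, where $\overline M/M$ is annihilated by 2;
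* $M=A_2^3$, of rank 3, or $M=A_2^4$ or $E_6\perp A_2$, of rank 4, where $\overline M/M$ is annihilated by $\theta$.

There is exactly one extension unless the relevant prime divides $c$. If it does, then the number of extensions is $|\overline M/M|$ or 0, according to whether the functional extends integrally to $\overline M$. This does not depend further on $c$.

Now $2\mid c$ exactly when $2\mid N$, and $\theta\mid c$ exactly when $3\mid N$. Summing in (1) gives the stated form. The consistent sets of rank 1 are the $40|B|$ single conditions.

The coefficient $\beta$ comes from the 160 orthogonal triples. For each triple, the functional extends integrally when $b_1\pm b_2\pm b_3\equiv0\pmod\theta$, for fixed signs. For $B_0$ this gives $\beta=-160(3-1)$. For $B_1$, the congruence holds for $1+54+54=109$ of the 343 choices, so $\beta=-160(3\cdot109-343)$. ∎

Two published facts now fix the remaining constants.

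* Fullerenes are cyclically 5-edge-connected [7], so no cap has $l+m\le4$. Thus $R(B_0)=0$ for $N=1,3,4,7,13$.
* No tube narrower than $(5,5)$ has an IPR cap, by the census in [4]; see also [18]. Thus $R(B_1)=0$ for $N=61,63,64,67,73$.

For $B_0$, the polynomial $P$ vanishes at 1, 7 and 13. Its roots sum to 40, so the fourth root is 19. The values at $N=4$ and $N=3$ give $\alpha=1215$ and $\gamma=2240$.

For $B_1$, the polynomial $P$ vanishes at 61, 67 and 73. Its roots sum to 280, so the fourth root is 79. The values at $N=64$ and $N=63$ give $\alpha=1215$ and $\gamma=-160000$.

With Lemma 10, this proves our second main result.

**Theorem 13.** *Let $N=l^2+lm+m^2>0$. Then*
$$155520\,A(l,m)=(N-1)(N-7)(N-13)(N-19)+1215\,[2\mid N]-320(N-7)\,[3\mid N].$$
*If $N\ge61$, then*
$$155520\,I(l,m)=(N-61)(N-67)(N-73)(N-79)+1215\,[2\mid N]+1280(2N-125)\,[3\mid N].$$

For smaller $N$ we have $I(l,m)=0$ by the census. The first quartic is the characteristic polynomial of the reflection arrangement of $W$, whose roots were found by Orlik and Solomon [17].

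### 4.4 Patches with twelve pentagons

The second question of [11] is settled by a direct application of Thurston's theorem.

**Theorem 14.** *Two fullerenes which contain the same patch with twelve pentagons are isomorphic. In particular, a 12-cluster in the sense of [11] determines the dual fullerene.*

*Proof.* Orient the two fullerenes so that they agree on the patch. Draw a simple path inside the patch through the centres of the twelve pentagons. Its unrolling depends only on the patch.

By (T2), the two fullerenes are represented by vectors $v$ and $v'$ with $z_{\beta_j}(v)=z_{\beta_j}(v')$ for all $j$. Since $h$ is nondegenerate, $v=v'$. Now apply (T1). ∎

## 5 Testing and results

Table 1 lists some values given by Theorem 13.

| $(l,m)$ | $N$ | $A(l,m)$ | $I(l,m)$ |
|---|---|---|---|
| (5,0) | 25 | 1/5 | 0 |
| (4,3) | 37 | 3 | 0 |
| (5,5) | 75 | 561/5 | 1/5 |
| (9,0) | 81 | 481/3 | 1/3 |
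| (8,2) | 84 | 379/2 | 1/2 |
| (6,5) | 91 | 273 | 1 |
| (10,0) | 100 | 2086/5 | 47/10 |
| (7,5) | 109 | 612 | 14 |
| (20,1) | 421 | 183379 | 97527 |

**Table 1.** Weighted numbers of caps and IPR caps. The entries are ordinary counts when $l$ and $m$ are coprime.

The only data used in the derivation were the ten vanishing values in Section 4.3. The table implies that there is exactly one IPR cap for each of $(5,5)$, $(9,0)$, $(8,2)$ and $(6,5)$, and more than one for $(10,0)$. This agrees with the computer results in [11]. The first formula also vanishes at $N=9,12,16,19,21$, as it should, since the narrowest cap is the $(5,0)$ cap.

The diameter of a tube is proportional to $\sqrt N$. So the growth exponent estimated as 7.8 in [18] is exactly 8.

Theorems 8 and 13 also show that joining two caps is a complete construction, with no irreducible cases. For fullerenes with at most $n$ vertices it suffices to use $O(n)$ parameter pairs. Each has $O(n^8)$ pairs of caps, and each pair can be joined in $O(n)$ ways. The resulting $O(n^{10})$ candidates are within a constant factor of the number of fullerenes [9]. For IPR fullerenes, only IPR caps are needed.

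### 5.1 Open questions

* Goedgebeur and McKay also phrase their second question in terms of hexagonal patches, asking whether such a patch in a fullerene is determined by its boundary sequence. This fails for general hexagonal patches [12]. Theorem 14 shows that replacing the patch by another hexagonal patch with the same boundary gives an isomorphic fullerene. It does not show that the two patches are isomorphic, and we have not proved this stronger statement.
* When $l$ and $m$ have a common factor 2, 3 or 5, Theorem 13 weights the caps which have rotational symmetry. An unweighted count would require enumerating these separately.
* When $3\nmid N$, the IPR formula is the ordinary formula evaluated at $N-60$. Is there a combinatorial explanation of this shift?
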